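\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\m}{\mathfrak m}
\newcommand{\M}{\mathfrak M}
\newcommand{\Eh}{\widehat E}
\newcommand{\bb}{\mathbf b}
\newcommand{\HH}{\mathbf H}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\wto}{\stackrel{*}{\rightharpoonup}}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}

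\title[Short proofs for anisotropic mean curvature flow]{Elliptic regularization and Brakke realization of anisotropic mean curvature flow: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Antonini, De Rosa, Morini and Stuvard recently proved three theorems on the anisotropic mean curvature flow of a non-fattening set of finite perimeter, with arbitrary norms as surface tension and mobility. Elliptic regularization converges to the level-set motion; the flat flow obeys a local balance of surface energy; and, for a strictly convex $C^1$ surface tension, the flat flow is a $BV$ flow and a unit-density Brakke flow. We give short proofs of all three in full generality. The first follows from a calibration argument that needs no smoothness of the minimizers or of the norms. The other two follow by restarting smooth graph flows on a fine time grid, which reduces the convergence of the perimeters to that of the Riemann sums of a monotone function. No rectifiability theorem for varifolds is used. We also show that the initial set is attained without assuming that its boundary is negligible.
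\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns sets $E(t)\subset\R^N$, $N\ge2$, whose boundaries move with outer normal velocity
\begin{equation}\label{law}
v=-\m(\nu)H^\phi .
\end{equation}
Here $\nu$ is the outer unit normal, the surface tension $\phi$ and the mobility $\m$ are norms on $\R^N$, and $H^\phi$ is the first variation of the perimeter $P^\phi(E)=\int_{\partial^*E}\phi(\nu)\,d\mathcal H^{N-1}$. Solutions develop singularities, and for a crystalline $\phi$ the curvature has no pointwise formula, so \eqref{law} must be understood weakly. Antonini, De Rosa, Morini and Stuvard \cite{ADMS} proved three theorems that connect the main weak formulations. Our purpose is to prove these theorems more simply.

\subsection{Weak formulations and earlier constructions}

The level-set formulation of Evans--Spruck \cite{ES1} and Chen--Giga--Goto \cite{CGG} rests on comparison. Chambolle, Morini and Ponsiglione \cite{CMP}, and then the same authors with Novaga \cite{CMNP,CMNP2}, extended it to arbitrary norms by means of a distributional inequality for distance functions. In the absence of fattening it also describes the flat flows of Almgren--Taylor--Wang \cite{ATW} and Luckhaus--Sturzenhecker \cite{LS}.

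Brakke's formulation \cite{Brakke} and the $BV$ formulation of \cite{LS} rest instead on the surface energy; the two are coupled in \cite{ST}. The $BV$ equation was derived in \cite{LS}, and for smooth anisotropies in \cite{CDGM}, under the hypothesis that the time-integrated perimeters of the approximations converge. For almost every level of a level-set solution no such hypothesis is needed: see Evans--Spruck \cite{ES4}, Tonegawa \cite{Ton} and Ullrich--Laux \cite{UL}. For a prescribed non-fattening set and isotropic energy, Ilmanen \cite{Ilm} obtained a unit-density Brakke flow by elliptic regularization and restarting; see also \cite{Tas}. De Gennaro and Stuvard \cite{DGS} treat isotropic flat flows with possible fattening and multiplicity when $N\le7$. The case of general norms is the subject of \cite{ADMS}.

\subsection{Main results}

Let $Q=\R^N\times(0,\infty)$, and let $E_0\subset\R^N$ have finite perimeter. A \emph{representation} of $E_0$ is a uniformly continuous $u_0$ with $\{u_0<0\}\subset E_0\subset\{u_0\le0\}$. Let $u$ be its $(\phi,\m)$-level-set flow (see Section~\ref{sec:levelset}). The set $E_0$ is \emph{non-fattening} if $u_0$ can be chosen so that, in $Q$,
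\[
\overline{\{u<0\}}=\{u\le0\},\qquad \operatorname{int}\{u\le0\}=\{u<0\}.
\]
It is \emph{non-fattening in measure} if also $|\{u=0\}\cap Q|=0$. We write $E=\{u\le0\}\cap Q$, with slices $E(t)$. The flat flow from $E_0$ is denoted by $\Eh(t)$ and its space-time tube by $\Eh\subset Q$. By convention $\Eh(0)$ is the $L^1_\loc$ limit of $\Eh(t)$ as $t\downarrow0$.

Elliptic regularization takes place in $\R^{N+1}=\R^N_x\times\R_z$, with vertical unit vector $e$. A pair of norms $(\Phi,\M)$ is \emph{regular} if $\M-c\Phi$ is convex for some $c>0$. A regular pair on $\R^{N+1}$ is \emph{compatible} if both norms are even in $z$ and
\begin{equation}\label{compat}
\partial_z\Phi(\xi,z)=z/\M(\xi,z)\qquad\text{for }(\xi,z)\ne0 .
\end{equation}
Let $(\Phi^\kappa,\M^\kappa)$ be any compatible pairs whose restrictions $(\phi^\kappa,\m^\kappa)$ to $\R^N\times\{0\}$ tend to $(\phi,\m)$ as $\kappa\to0$. The families used in \cite{ADMS} are of this kind, and Appendix~\ref{app} constructs one. If $\m=\phi$ one can take $\Phi^\kappa=\M^\kappa=\sqrt{\phi^2+z^2}$ for all $\kappa$. Let $E^\kappa_\e$ be any minimizer of
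\begin{equation}\label{functional}
\int_{\partial^*F\cap\{z>-1\}}\exp(-z/\e)\,\Phi^\kappa(\nu_F)\,d\mathcal H^N
\qquad\text{subject to}\qquad F\cap\{z<0\}=E_0\times(-\infty,0).
\end{equation}
The translating solitons are $\mathcal S^\kappa_\e(t)=\overline{E^\kappa_\e}-(t/\e)e$, with tube $\mathcal S^\kappa_\e$. The rescaled minimizers are $\mathcal R^\kappa_\e=\{(x,\e z):(x,z)\in E^\kappa_\e,\ z>0\}$.

\begin{theoremletter}[Convergence of elliptic regularization]\label{A}
Let $E_0$ be non-fattening. One can choose $\kappa=\kappa(\e)\to0$ so that, as $\e\to0$ and in the sense of Kuratowski,
\begin{itemize}
\item[(a)] $\mathcal S^\kappa_\e\to\{(x,z,t):(x,t)\in E\}$ in $\R^{N+1}\times(0,\infty)$;
\item[(b)] $\mathcal S^\kappa_\e(t)\to E(t)\times\R$ for all $t>0$ outside a countable set;
\item[(c)] $\mathcal R^\kappa_\e\to E$ in $Q$.
\end{itemize}
In each case the boundaries and the closures of the complements converge to those of the limit. If $E_0$ is non-fattening in measure, then also, weakly-$*$ in $BV_\loc$,
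\begin{itemize}
\item[(d)] $\mathcal S^\kappa_\e(t)\to\Eh(t)\times\R$ in $\R^{N+1}$ for a.e.\ $t>0$;
\item[(e)] $\mathcal R^\kappa_\e\to\Eh$ in $Q$.
\end{itemize}
\end{theoremletter}

When $\m=\phi$, the constant family gives the result for the single norm $\sqrt{\phi^2+z^2}$. For the next statements, let $\nu$ be the outer normal of $\Eh(t)$ and put
\[
\mu_t=\mathcal H^{N-1}\llcorner\partial^*\Eh(t),\qquad \sigma_t=\phi(\nu)\mu_t,\qquad \mu=\mu_t\,dt,\qquad\sigma=\sigma_t\,dt,\qquad P(t)=P^\phi(\Eh(t)).
\]

\begin{theoremletter}[Transport of the phase and of the surface energy]\label{B}
Let $E_0$ be non-fattening in measure. Then $\Eh(0)=E_0$ up to a null set. Moreover, there are $v\in L^2(\mu)$, $\bb\in L^2(\sigma;\R^N)$, $h\in L^\infty(\sigma)$ and a nonnegative measure $\Lambda$ on $Q$ with
\begin{gather}
D_{x,t}\chi_{\Eh}=(-\nu,v)\mu,\qquad \bb\cdot\nu=v,\qquad \partial_t\sigma+\Div(\bb\sigma)=-\Lambda,\label{B1}\\
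\frac{\m(\nu)}{\phi(\nu)}\le h\le\max_{\mathbb S^{N-1}}\frac\m\phi,\qquad \frac{\phi^o(\bb)^2}{h}\,\sigma\le\Lambda,\qquad\Lambda(Q)\le P^\phi(E_0).\label{B2}
\end{gather}
For all $0\le t_1<t_2$ and $\eta\in C^1_c(\R^N\times[0,\infty))$,
\begin{align}
\int_{\Eh(t)}\eta\,dx\,\Big|_{t_1}^{t_2}&=\int_{t_1}^{t_2}\!\!\int_{\Eh(t)}\partial_t\eta\,dx\,dt+\int_{t_1}^{t_2}\!\!\int\eta v\,d\mu_t\,dt,\label{B3}\\
\int\eta\,d\sigma_t\,\Big|_{t_1}^{t_2}&=\int_{t_1}^{t_2}\!\!\int(\partial_t\eta+\bb\cdot\nabla\eta)\,d\sigma_t\,dt-\int_{\R^N\times(t_1,t_2]}\eta\,d\Lambda .\label{B4}
\end{align}
\end{theoremletter}

In \cite{ADMS} the equality $\Eh(0)=E_0$ is obtained when $|\partial E_0|=0$; we do not need this condition.

\begin{theoremletter}[Brakke and $BV$ realization]\label{C}
Suppose in addition that $\phi\in C^1(\R^N\setminus\{0\})$ is strictly convex. Then for a.e.\ $t$ the unit-density varifold $V_t$ of $\partial^*\Eh(t)$ has a generalized $\phi$-mean curvature $\HH$. It is parallel to $\nu$ and belongs to $L^2(\mu)$, and the fields constructed for Theorem~\ref{B} satisfy
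\begin{equation}\label{C1}
h=\frac{\m(\nu)}{\phi(\nu)},\qquad\bb=h\,(\nu\cdot\HH)\nabla\phi(\nu),\qquad v=\m(\nu)\,\nu\cdot\HH,\qquad\m(\nu)|\HH|^2\mu\le\Lambda .
\end{equation}
Thus \eqref{B3} is the $BV$ identity for \eqref{law}, and $(V_t)_{t\ge0}$ is a $(\phi,\m)$-Brakke flow starting from $\partial^*E_0$: for $t_1,t_2$ and $\eta\ge0$ as above,
\begin{equation}\label{C2}
\int\eta\,d\sigma_t\,\Big|_{t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int\Big(\phi(\nu)\partial_t\eta+\m(\nu)(\nu\cdot\HH)\nabla\phi(\nu)\cdot\nabla\eta-\eta\,\m(\nu)|\HH|^2\Big)d\mu_t\,dt .
\end{equation}
Finally, $P(t_2)+\int_{t_1}^{t_2}\!\int\m(\nu)|\HH|^2d\mu_t\,dt\le P(t_1)$.
\end{theoremletter}

\subsection{Why the proofs are shorter}

To prove Theorem~\ref{A}, \cite{ADMS} shows that the solitons \emph{are} superflows. This takes smooth approximations of the norm, penalized minimizers, regularity at contact points, a viscosity inequality, its conversion into a distributional one, and paraboloid barriers at the initial time. We show only that the solitons \emph{avoid} superflows. By \eqref{compat}, the vector field in the definition of a superflow acts as a calibration for \eqref{functional}, and avoidance follows from an integration by parts (Proposition~\ref{avoid}). The same argument covers every compatible pair. The initial time needs no separate barrier, because ours can start in $\{z<0\}$, where the minimizer is prescribed.

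In \cite{ADMS}, Theorems~\ref{B} and~\ref{C} are derived from the elliptic minimizers. For general mobility this requires estimates along a degenerating family of norms. The scheme is restarted at stopping times, and the limit varifold is identified by the rectifiability theorem of \cite{DDG}. Our proof uses neither Theorem~\ref{A} nor compatible norms. We take smooth graph flows, in which $\phi$ and $\m$ can be regularized independently, and restart them from $\Eh(t_i)$ on a time grid chosen in advance. The time-integrated energy is then bounded by a left Riemann sum of the monotone function $P$, up to a small error. So the convergence hypothesis of \cite{LS} holds by construction. When $\phi$ is strictly convex, the normals converge because every point of $\{\phi=1\}$ is an extreme point.

Several ingredients are borrowed. The graph approximation and its energy identity come from \cite{ES1,ES4} and are also used in \cite{UL}. Restarting, comparison by avoidance, and the isotropic form of Lemma~\ref{energy} are due to Ilmanen \cite{Ilm}. From \cite{ADMS} we take the idea of restarting \emph{before} identifying the curvature, the relation \eqref{compat}, the test function in Lemma~\ref{energy}, the diagonal choice of $\kappa$, and the transform and logarithmic scaling of Appendix~\ref{app}. Testing the distance inequality with a truncated distance follows the comparison proof in \cite{CMP}. The extreme-point argument goes back to Reshetnyak \cite{Resh}, and $\bb\cdot\nu=v$ is a form of a tangency property observed by Mugnai and R\"oger \cite{MR}. No result of \cite{ADMS} is assumed. Like that paper, we rely on the level-set theory of \cite{CMNP,CMNP2}.

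\medskip\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prelim} states the results we quote and draws three consequences. Sections~\ref{sec:area} and~\ref{sec:A} prove Theorem~\ref{A}. Section~\ref{sec:BC}, which can be read directly after Section~\ref{sec:prelim}, proves Theorems~\ref{B} and~\ref{C}. Appendix~\ref{app} constructs compatible norms.

\section{Notation and Preliminaries}\label{sec:prelim}

The polar of a norm $\Psi$ is $\Psi^o$. Thus $Z\in\partial\Psi(p)$ means that $\Psi^o(Z)\le1$ and $Z\cdot p=\Psi(p)$. The operators $\nabla$ and $\Div$ act on the space variables, and norms converge locally uniformly. A norm is \emph{elliptic} if it is smooth away from $0$ and its Hessian at each $p\neq0$ is positive definite on $p^\perp$. Elliptic norms are dense, also among norms that are even in $z$, and any two of them form a regular pair.

Closed sets $A_\e$ converge to $A$ in the sense of Kuratowski in an open set $\Omega$ if, as $\e\to0$, every neighborhood of a point of $A\cap\Omega$ eventually meets $A_\e$, while every point of $\Omega\setminus A$ has a neighborhood that eventually misses $A_\e$.

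For $\phi\in C^1(\R^N\setminus\{0\})$ put $B_\phi(p)=\phi(p)\Id-p\otimes\nabla\phi(p)$. The varifold $V_t$ has generalized $\phi$-mean curvature $\HH$ if
\begin{equation}\label{defH}
\int B_\phi(\nu):DX\,d\mu_t=-\int\HH\cdot X\,d\mu_t\qquad\text{for all }X\in C^1_c(\R^N;\R^N).
\end{equation}

\subsection{Weak convergence of measures}

We identify a locally integrable function with the measure having that density. We use three standard facts about Radon measures on an open subset of a Euclidean space; see \cite[Section 2.6]{AFP} for the first and the third. Below, $\vartheta$ is any norm and $\lambda_j,\lambda$ are nonnegative.
\begin{itemize}
\item[(M1)] If vector fields $p_j$ converge to $Y\lambda$ as distributions, then $\liminf\int\eta\,\vartheta(p_j)\ge\int\eta\,\vartheta(Y)\,d\lambda$ for all continuous $\eta\ge0$.
\item[(M2)] If $\liminf\lambda_j(\eta)\ge\lambda(\eta)$ for all continuous $\eta\ge0$, and $\limsup\lambda_j(1)\le\lambda(1)<\infty$, then $\lambda_j(\eta)\to\lambda(\eta)$ for all bounded continuous $\eta$. (Apply the hypothesis to $\|\eta\|_\infty\pm\eta$.)
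\item[(M3)] If $\lambda_j\wto\lambda$ and $\sup_j\int|Y_j|^2d\lambda_j<\infty$, then along a subsequence $Y_j\lambda_j\wto Y\lambda$ with $Y\in L^2(\lambda)$, and $\int\eta\,\vartheta(Y)^2d\lambda\le\liminf\int\eta\,\vartheta(Y_j)^2d\lambda_j$ for all continuous $\eta\ge0$.
\end{itemize}

\subsection{Superflows, level-set flows and flat flows}\label{sec:levelset}

\begin{definition}[\cite{CMP,CMNP}, without forcing]\label{superflow}
Let $(\Psi,M)$ be a regular pair on $\R^n$. A closed set $L\subset\R^n\times[0,\infty)$ is a \emph{superflow} if its slices $L(t)$ are left-continuous in the sense of Kuratowski, remain empty once they are empty, and satisfy the following condition. Let $T^*$ be the extinction time and $d(y,t)=\dist^{M^o}(y,L(t))$. On $\{d>0,\ 0<t<T^*\}$ there is a field $Z$ such that
\[
Z\in\partial\Psi(\nabla d)\ \text{ a.e.},\qquad\partial_td\ge\Div Z\ \text{ as distributions},
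\]
and $\Div Z$ is a Radon measure with $(\Div Z)^+\in L^\infty(\{d\ge\delta\})$ for all $\delta>0$.
\end{definition}

Recall that $M(\nabla d)=1$ a.e.\ where $0<d<\infty$. Regularity of the pair is the $\Psi$-regularity of $M$ in \cite{CMNP}; see the comment after \cite[Definition 2.7]{CMNP2}.

\begin{theorem}[Chambolle--Morini--Novaga--Ponsiglione]\label{CMNP}
To each pair of norms $(\Psi,M)$ on $\R^n$ and each uniformly continuous $u_0$ there corresponds a continuous function $u$ on $\R^n\times[0,\infty)$ with $u(\cdot,0)=u_0$, called the level-set flow, with these properties.
\begin{itemize}
\item[(i)] \cite[Theorem 4.8]{CMNP} If the pair is regular, $u$ is the only continuous function with datum $u_0$ for which $\{u\le\lambda\}$ and $\{u\ge\lambda\}$ are superflows for every $\lambda\in\R$. Every superflow $L$ with $L(0)\subset\{u_0\le\lambda\}$ lies in $\{u\le\lambda\}$.
\item[(ii)] \cite[Proposition 5.12]{CMNP} If $(\Psi_j,M_j)\to(\Psi,M)$, the corresponding flows from $u_0$ converge to $u$ locally uniformly.
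\item[(iii)] \cite[Lemma 2.6]{CMNP2} If both norms are elliptic, every smooth solution of the equation $\partial_tW=M(\nabla W)\Div\nabla\Psi(\nabla W)$ with nowhere vanishing gradient and datum $u_0$ equals $u$.
\end{itemize}
\end{theorem}

It follows that $-u$ is the flow from $-u_0$. For a regular pair, comparison with translates shows that $u(\cdot,s)$ is uniformly continuous, so $u(\cdot,s+\cdot)$ is the flow from $u(\cdot,s)$. Linear functions are stationary flows, so a superflow that starts in a closed ball stays in it. By (ii), applied to the regular pairs $(\Psi,M+\Psi/j)$, we get for every pair
\begin{equation}\label{ball}
\{u_0\ge\lambda\}\subset\overline B_R\quad\Longrightarrow\quad\{u(\cdot,t)>\lambda\}\subset\overline B_R\ \text{ for all }t.
\end{equation}

About the flat flow we need only the following \cite{ATW,LS,CMNP}. The map $t\mapsto\chi_{\Eh(t)}$ is continuous from $[0,\infty)$ to $L^1_\loc$, we have $P(t)\le P^\phi(E_0)$, and for every $t$, up to null sets,
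\begin{equation}\label{sandwich}
\{u(\cdot,t)<0\}\subset\Eh(t)\subset\{u(\cdot,t)\le0\}.
\end{equation}

\subsection{Three consequences}

The first lemma supplies the barriers for both approximation schemes.

\begin{lemma}[Bounded barriers]\label{barrier}
Let $(\Psi,M)$ be a regular pair on $\R^{N+1}$, even in $z$, with restrictions $(\psi,m)$ to $\R^N$. Let $u$ be the $(\psi,m)$-level-set flow from $u_0$, and let $u(x_0,t_0)>c$. Then there is a $(\Psi,M)$-superflow $L$ whose slices lie in a fixed ball, which contains a neighborhood of $(x_0,0,t_0)$, and which has $L(0)\subset\{u_0>c\}\times\R$.
\end{lemma}

\begin{proof}
We have $\min_zM^o(x,z)=m^o(x)$, and $(Z,0)\in\partial\Psi(p,0)$ whenever $Z\in\partial\psi(p)$. Hence the cylinder over a superflow is a superflow, and $\hat u(x,z,t)=u(x,t)$ is a $(\Psi,M)$-level-set flow. Let $U$ be the flow from
\[
U_0(x,z)=\exp(-|(x,z)|)\arctan(u_0(x)-c).
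\]
The superflow $\{U\le0\}$ starts from $\{u_0\le c\}\times\R$, so it lies in $\{\hat u\le c\}$. Thus $U(x_0,0,t_0)>\lambda$ for some $\lambda>0$. Take $L=\{U\ge\lambda\}$, whose initial slice is compact.
\end{proof}

\begin{lemma}[Comparison from a later time]\label{later}
Let $u,w$ be the $(\phi,\m)$-level-set flows from $u_0,w_0$. Suppose that $\{u(\cdot,s)\ge\lambda\}\cap\{w_0\ge\lambda'\}=\varnothing$, and that one of the sets $\{u_0\ge\lambda\}$, $\{w_0\ge\lambda'\}$ is bounded. Then $\{u(\cdot,s+t)>\lambda\}\cap\{w(\cdot,t)>\lambda'\}=\varnothing$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Let $u_j,w_j$ be the flows from the same data for the regular pair $(\phi,\m+\phi/j)$. The sets $\{u_j(\cdot,s)\ge\lambda\}\cap\{w_0\ge\lambda'\}$ lie in a fixed ball, so by Theorem~\ref{CMNP}(ii) they are empty for large $j$. Then $u_j(\cdot,s+\cdot)\le\lambda$ on the superflow $\{w_j\ge\lambda'\}$. Let $j\to\infty$.
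\end{proof}

Say that a continuous function \emph{changes sign} if it takes both signs in every neighborhood of each of its zeros. Non-fattening means exactly that $u$ changes sign in $Q$.

\begin{lemma}[Slices]\label{slices}
If a $(\phi,\m)$-level-set flow $u$ changes sign in $Q$, then $u(\cdot,t)$ changes sign for all but countably many $t$.
\end{lemma}

\begin{proof}
By symmetry it suffices to show, for each open ball $B$ with rational center and radius, that only countably many times $s$ satisfy both $u(\cdot,s)\ge0$ on $2B$ and $u(x,s)=0$ for some $x\in B$. Let $w$ be the flow from $\dist(\cdot,\R^N\setminus2B)$, and choose $\tau>0$ with $w>0$ on $B\times[0,\tau]$. For such a time $s$, apply Lemma~\ref{later} to $-u$ and $w$ with arbitrary $\lambda,\lambda'>0$. It gives $u\ge0$ on $B\times(s,s+\tau)$. Since $u$ changes sign, $u>0$ there. So any two such times differ by at least $\tau$.
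\end{proof}

\section{The weighted area functional: avoidance and energy estimates}\label{sec:area}

Fix $\e>0$ and a compatible pair $(\Phi,\M)$ with restrictions $(\psi,m)$. Let $F$ be a minimizer of \eqref{functional} for $\Phi$; minimizers exist by the direct method. As in \cite{ADMS}, in $\{z>0\}$ we represent $F$ by the closure of its set of points of density one. By the usual density estimates \cite[Lemma 2.8]{DPM}, this changes $F$ by a null set. Write
\[
\omega=\exp(-z/\e),\qquad \mu_F=\mathcal H^N\llcorner\partial^*F,\qquad\nu_F=(\nu',\nu_z),\qquad F_0=E_0\times(-\infty,0).
\]

\begin{lemma}\label{cacc}
If $\zeta\ge0$ is Lipschitz, has compact support and vanishes on $F_0$, then
\[
\int\omega\zeta\,\Phi(\nu_F)\,d\mu_F\le\int_F\omega\,\Phi(\nabla\zeta).
\]
\end{lemma}

\begin{proof}
For a.e.\ $\lambda>0$ the set $\{\zeta>\lambda\}$ has finite perimeter and $\mu_F(\{\zeta=\lambda\})=0$. Comparing $F$ with the competitor $F\setminus\{\zeta>\lambda\}$ gives, by \cite[Theorem 16.3]{Maggi},
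\[
\int_{\{\zeta>\lambda\}}\omega\,\Phi(\nu_F)\,d\mu_F\le\int_{F^{(1)}\cap\partial^*\{\zeta>\lambda\}}\omega\,\Phi(\nu_{\{\zeta>\lambda\}})\,d\mathcal H^N .
\]
Integrate in $\lambda$ and use the coarea formula.
\end{proof}

\begin{proposition}[Solitons avoid superflows]\label{avoid}
Let $L$ be a $(\Phi,\M)$-superflow whose slices lie in a fixed ball, let $\rho>0$, and set $d(y,t)=\dist^{\M^o}\big(y,L(t)+(t/\e)e\big)$. Suppose that $d(\cdot,0)\ge\rho$ a.e.\ on $F$, and that $d(\cdot,t)\ge\rho$ on $F_0$ for all $t$. Then $d(\cdot,t)\ge\rho$ a.e.\ on $F$ for all $t$.
\end{proposition}

\begin{proof}
Put $\zeta=(\rho-d)^+$, $J(t)=\frac12\int_F\omega\,\zeta(\cdot,t)^2$ and $\Delta(t)=\operatorname{ess\,inf}_Fd(\cdot,t)$.

\step{Step 1. The calibration.}
Let $Z$ be the field of Definition~\ref{superflow}, translated along with $L$. We work in $\{d>0,\ 0<t<T^*\}$. Since $\M(\nabla d)=1$, relation \eqref{compat} gives $Z\cdot e=\partial_zd$. So in the moving frame the superflow inequality reads
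\[
\partial_td\ge\Div Z-\e^{-1}Z\cdot e .
\]
This is linear with constant coefficients. The space-time mollifications therefore satisfy it too, that is, $\omega\,\partial_td_r\ge\Div(\omega Z_r)$. Multiply by $\zeta_r=(\rho-d_r)^+$ to get
\[
\tfrac12\partial_t(\omega\zeta_r^2)+\Div(\omega\zeta_rZ_r)-\omega Z_r\cdot\nabla\zeta_r\le0 .
\]
As $r\to0$, the functions $\zeta_r$, $\nabla\zeta_r$ and $Z_r$ converge a.e.\ and stay locally bounded. Also $-Z\cdot\nabla\zeta=\Phi(\nabla\zeta)$. Hence, as distributions,
\begin{equation}\label{calib}
\tfrac12\partial_t(\omega\zeta^2)+\Div(\omega\zeta Z)+\omega\,\Phi(\nabla\zeta)\le0 .
\end{equation}

\step{Step 2. Monotonicity of $J$.}
Let $I\subset(0,T^*)$ be an open interval on which $\Delta>\rho/2$, and let $0\le\theta\in C^\infty_c(I)$. Let $\chi_r$ be a mollification of $\chi_F$. For small $r$ we may test \eqref{calib} with $\theta\chi_r$, because this function is supported in $\{d>0\}$ and $\theta\zeta$ has bounded support. We obtain
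\[
-\frac12\iint\theta'\chi_r\,\omega\zeta^2\le\iint\theta\,\omega\big(\zeta\,\Phi(\nabla\chi_r)-\chi_r\Phi(\nabla\zeta)\big).
\]
By Jensen's inequality, $\Phi(\nabla\chi_r)$ is at most the mollification of the measure $\Phi(\nu_F)\mu_F$. Let $r\to0$ and apply Lemma~\ref{cacc} at each time. This gives $J'\le0$ in $\mathcal D'(I)$.

\step{Step 3. Continuation.}
The function $\Delta$ is lower semicontinuous, because $L$ is closed with bounded slices. Left-continuity of $L$ gives $\Delta(t)\ge\limsup_{s\uparrow t}\Delta(s)$. Suppose that $t_0=\sup\{t:\Delta\ge\rho\text{ on }[0,t]\}$ is finite. Then $\Delta(t_0)\ge\rho$, and $t_0<T^*$ since $\Delta=\infty$ after $T^*$. By lower semicontinuity, Step 2 applies on some interval $(t_0,t_0+\tau)$, and $J(t)\to0$ as $t\downarrow t_0$. So $J=0$ a.e.\ on this interval. Hence $\Delta\ge\rho$ at almost all of its points, and by left-continuity of $L$ at all of them. This contradicts the definition of $t_0$.
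\end{proof}

The next lemma is needed only for parts (d) and (e) of Theorem~\ref{A}.

\begin{lemma}[Energy estimates]\label{energy}
Let $P_0=P^\psi(E_0)$ and suppose $m\le C_1\psi$. For every bounded open interval $I\subset(0,\infty)$,
\[
\int_{\{z\in I\}}\psi(\nu')\,d\mu_F\le(|I|+\e)P_0,\qquad
\int_{\{z\in I\}}|\nu_z|\,d\mu_F\le\Big(\sqrt{C_1\e(|I|+\e)}+\e\,\M(e)\Big)P_0 .
\]
\end{lemma}

\begin{proof}
Write $\Phi=\Phi(\nu_F)$ and $q=\nu_z^2/\M(\nu_F)=\nu_z\partial_z\Phi(\nu_F)$. Evenness in $z$ gives $0\le q\le\Phi$ and $\psi(\nu')\le\Phi$. Let $\tau\in C^1(\R)$ be bounded and Lipschitz, with $\tau=0$ for $z\le0$. The deformation $z\mapsto z+s\tau(z)$ turns the integrand of \eqref{functional} into $\omega\exp(-s\tau/\e)\,\Phi((1+s\tau')\nu',\nu_z)$. This is differentiable in $s$, because $\Phi(\lambda\nu',\nu_z)=\lambda\Phi(\nu',\nu_z/\lambda)$. Minimality gives
\[
\int_{\{z>0\}}\omega\big((\Phi-q)\tau'-\e^{-1}\Phi\,\tau\big)\,d\mu_F=0 .
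\]
By dominated convergence, $\tau$ may have a corner at $0$. For $z\ge0$ take $\tau=\eta/\omega-\eta(0)$, with $\eta\in C^1_c([0,\infty))$ nonincreasing. Then
\[
\int_{\{z>0\}}\big(\e^{-1}q\,\eta+(\Phi-q)|\eta'|\big)\,d\mu_F=\frac{\eta(0)}\e\int_{\{z>0\}}\omega\Phi\,d\mu_F\le\eta(0)P_0,
\]
where the inequality comes from the competitor $E_0\times\R$. Letting $\eta\uparrow1$ gives $\int_{\{z>0\}}q\,d\mu_F\le\e P_0$. Letting $|\eta'|\uparrow\chi_I$ gives $\int_{\{z\in I\}}(\Phi-q)\,d\mu_F\le|I|P_0$. So $\int_{\{z\in I\}}\Phi\,d\mu_F\le(|I|+\e)P_0$, which implies the first bound.

Next, $\nu_z^2=q\,\M(\nu_F)\le q\,(C_1\Phi+\M(e)|\nu_z|)$, whence $|\nu_z|\le\sqrt{C_1q\Phi}+\M(e)q$. The second bound follows from the Cauchy--Schwarz inequality.
\end{proof}

\section{Elliptic regularization: Kuratowski and BV convergence}\label{sec:A}

\begin{proposition}\label{fixed}
Fix $\kappa$, and let $u^\kappa$ be the $(\phi^\kappa,\m^\kappa)$-level-set flow from a representation $u_0$ of $E_0$. As $\e\to0$, every compact subset of $\{u^\kappa>0\}\cap Q$ is eventually disjoint from $\mathcal R^\kappa_\e$, and every compact subset of $\{u^\kappa<0\}\cap Q$ is eventually contained in $\mathcal R^\kappa_\e$.
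\end{proposition}

\begin{proof}
The complement of $E^\kappa_\e$ is a minimizer for the datum $\R^N\setminus E_0$, which is represented by $-u_0$. So it suffices to prove the first claim, and only near a given point $(x_0,t_0)\in Q$ with $u^\kappa(x_0,t_0)>0$.

Let $L$ be given by Lemma~\ref{barrier} with $c=0$. The compact set $L(0)$ is disjoint from $\overline{E_0}\times\R$. Hence there are $\rho,\tau>0$ such that the $\rho$-neighborhood of $L(t)$, in the norm $(\M^\kappa)^o$, misses $E_0\times\R$ for $t\le\tau$. Choose $R$ so that these neighborhoods lie in $\{|z|<R\}$ for all $t\ge0$, and let $\e\le\tau/(2R)$.

The $\rho$-neighborhood of $L(t)+(t/\e-R)e$ lies in $\{z<0\}$ for $t=0$, misses $E_0\times\R$ for $t\le\tau$, and lies in $\{z>0\}$ for $t\ge\tau$. So Proposition~\ref{avoid} applies to the superflow $L-Re$. It shows that $(x,t/\e-R)\notin E^\kappa_\e$, that is $(x,t-\e R)\notin\mathcal R^\kappa_\e$, for all $(x,t)$ in a fixed neighborhood of $(x_0,t_0)$ and all small $\e$. Since $\e R\to0$, the claim follows.
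\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
\emph{Step 1. The diagonal.}
Let $K_n$ be an exhaustion of the open set $\{u\ne0\}\cap Q$ by compact sets. By Theorem~\ref{CMNP}(ii) there are $\kappa_n\downarrow0$ such that $u^{\kappa_n}$ has the sign of $u$ on $K_n$. By Proposition~\ref{fixed} there are $\e_n\downarrow0$ with $\e_n\M^{\kappa_n}(e)\le1$ and
\[
\mathcal R^{\kappa_n}_\e\cap K_n=\{u<0\}\cap K_n\qquad\text{for all }\e\le\e_n .
\]
Set $\kappa(\e)=\kappa_n$ for $\e_{n+1}<\e\le\e_n$. Then the sets $A_\e=\mathcal R^{\kappa(\e)}_\e$ and the function $g=u|_Q$ have the following property:
\begin{equation}\label{star}
\begin{gathered}
\text{each compact subset of $\{g<0\}$ eventually lies in $A_\e$,}\\
\text{and each compact subset of $\{g>0\}$ eventually misses $A_\e$.}
\end{gathered}
\end{equation}
When $t+\e z>0$, we have $(x,z)\in\mathcal S^\kappa_\e(t)$ if and only if $(x,t+\e z)\in\mathcal R^\kappa_\e$. So \eqref{star} also holds for the soliton tubes and for their slices at each $t>0$, with $u$ regarded as a function independent of $z$.

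\step{Step 2. Kuratowski convergence.}
Suppose that \eqref{star} holds and $g$ changes sign. Then each ball centered at a zero of $g$ eventually meets both $A_\e$ and its complement, and hence meets $\partial A_\e$. Therefore $A_\e$, the closure of its complement, and $\partial A_\e$ converge to $\{g\le0\}$, $\{g\ge0\}$ and $\{g=0\}$. The last two sets are the closure of the complement and the boundary of the first. This proves (a) and (c). Together with Lemma~\ref{slices} it proves (b).

\step{Step 3. $BV$ convergence.}
If $|\{u=0\}\cap Q|=0$, then \eqref{star} and \eqref{sandwich} give (d) and (e) in $L^1_\loc$. It remains to bound the perimeters. Along the diagonal, $\phi^\kappa$ and $\m^\kappa$ are uniformly comparable to the Euclidean norm, and $\e\M^\kappa(e)\le1$. So Lemma~\ref{energy} with $I=(t/\e-R,t/\e+R)$ bounds the perimeter of $\mathcal S^\kappa_\e(t)$ in $\{|z|<R\}$. The perimeter of $\mathcal R^\kappa_\e$ in $\R^N\times(0,T)$ equals $\int_{\{0<z<T/\e\}}|(\e\nu',\nu_z)|\,d\mu_{E^\kappa_\e}$, and Lemma~\ref{energy} with $I=(0,T/\e)$ bounds this as well.
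\end{proof}

\section{Graph flows: transport identities and Brakke-flow realization}\label{sec:BC}

\subsection{Smooth approximate flows}

\begin{definition}
Let $\delta>0$. A \emph{$\delta$-flow} is a smooth function $w:\R^N\times[0,\infty)\to[0,1]$ that solves
\begin{equation}\label{pde}
\partial_tw=-a(p)H,\qquad\text{where }p=-\nabla w,\quad Z=\nabla f(p),\quad H=\Div Z,
\end{equation}
and that decays exponentially in $x$ with all its derivatives, locally uniformly in $t$. Here $f$ and $a>0$ are smooth functions on $\R^N$ with
\begin{equation}\label{fa}
0\le f\le\phi,\qquad\phi^o(\nabla f)\le1,\qquad a\ge\m,\qquad|f-\phi|+|a-\m|\le\delta(1+\phi).
\end{equation}
If $\phi\in C^1(\R^N\setminus\{0\})$, we also require
\begin{equation}\label{fC1}
\phi\,|\nabla f-\nabla\phi|\le\delta(1+\phi).
\end{equation}
\end{definition}

Along a $\delta$-flow we write $f,a$ for $f(p),a(p)$. Since $\partial_tp=\nabla(aH)$ and $\nabla p$ is symmetric,
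\begin{align}
\partial_tf-\Div(aHZ)&=-aH^2,\label{en}\\
\Div(f\,\Id-p\otimes Z)&=-Hp.\label{stress}
\end{align}
In particular $\frac d{dt}\int f\,dx=-\int aH^2dx$.

\begin{lemma}\label{graphs}
Let $\bar w$ be the $(\phi,\m)$-level-set flow from $g\in C^\infty_c(\R^N;[0,1])$. For every $\delta>0$ and every compact $K\subset\R^N\times[0,\infty)$ there is a $\delta$-flow $w$ with $w(\cdot,0)=g$ and $|w-\bar w|\le\delta$ on $K$.
\end{lemma}

\begin{proof}
Take elliptic norms $\Psi\le\sqrt{\phi^2+z^2}$ and $M\ge\sqrt{\m^2+z^2}$, even in $z$, and put
\[
f(p)=\Psi(p,\e)-\Psi(0,\e),\qquad a(p)=M(p,\e).
\]
These functions are even, $\nabla^2f>0$, and $f(p+q)-f(p)\le\phi(q)$. If the two norms are close to the bounds just imposed and $\e$ is small, then \eqref{fa} holds. So does \eqref{fC1} in the $C^1$ case, since gradients of convex functions converge locally uniformly where the limit is $C^1$ \cite[Theorem 25.7]{Rock}. By Theorem~\ref{CMNP}(ii) we can also arrange that the level-set flow $\tilde w$ from $g$ for the restrictions of $(\Psi,M)$ is within $\delta/2$ of $\bar w$ on $K$. Fix such $\Psi$ and $M$.

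Equation \eqref{pde} reads $\partial_tw=a(\nabla w)\nabla^2f(\nabla w):\nabla^2w$. The maximum principle gives the a priori bounds $0\le w\le1$ and $|\nabla w|\le\|\nabla g\|_\infty$, so the equation is uniformly parabolic for each $\e$. As in \cite[Section 4]{ES1}, the classical theory \cite{LSU} yields a global smooth solution $w^\e$ with bounded derivatives. It decays exponentially by comparison with $C\exp(Ct\pm x_i)$, and so do its derivatives by the Schauder estimates.

It remains to show that $w^\e\to\tilde w$ locally uniformly as $\e\to0$. By Theorem~\ref{CMNP}(iii), $w^\e+\e z$ is a $(\Psi,M)$-level-set flow. Let $\tilde w(x_0,t_0)>c$ and take $L$ from Lemma~\ref{barrier}. For small $\e$ the compact set $L(0)$ lies in $\{g+\e z\ge c\}$, so $L\subset\{w^\e+\e z\ge c\}$. Hence $w^\e\ge c$ on a fixed neighborhood of $(x_0,t_0)$. The upper bound is symmetric.
\end{proof}

\subsection{Restarting on a grid}

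From now on $E_0$ is non-fattening in measure. By the isoperimetric inequality, $E_0$ or its complement has finite measure. Theorems~\ref{B} and~\ref{C} are invariant under passing to complements, so we assume $|E_0|<\infty$. Since $u_0$ is uniformly continuous, the sets $\{u_0\le-\lambda\}$ are then bounded for all $\lambda>0$. By \eqref{ball}, so are the sets $\{u(\cdot,s)\le-\lambda\}$.

Call $t>0$ \emph{good} if $|\{u(\cdot,t)=0\}|=0$; almost every $t$ is good. Note that $f\ge0$ and $f\ge(1-\delta)\phi-\delta$. Hence, along $\delta$-flows with $\delta\to0$, (M1) holds with $f$ in place of $\phi(p)$.

\begin{lemma}\label{restart}
\textup{(a)} For every $s\ge0$ there are $1/j$-flows $w_j$, shifted to start at time $s$, such that $\limsup_j\int f_j(\cdot,s)\,dx\le P(s)$ and
\[
w_j(\cdot,t)\to\chi_{\Eh(t)}\quad\text{in $L^1_\loc$, for $t=s$ and for every good $t>s$.}
\]
\textup{(b)} We have $\Eh(0)=E_0$ up to a null set. The function $P$ is nonincreasing, and $t\mapsto\sigma_t(\eta)$ is right-continuous for every bounded continuous $\eta$.
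\end{lemma}

\begin{proof}
Let $G$ be any set of finite measure and perimeter that lies, up to null sets, between $\{u(\cdot,s)<0\}$ and $\{u(\cdot,s)\le0\}$. Multiply $\chi_G$ by a cutoff function that equals $1$ on a large ball and has small gradient, and then mollify at a small scale. This produces $g_j\in C_c^\infty(\R^N;[0,1])$ with $g_j\to\chi_G$ in $L^1$ and
\[
\int\phi(\nabla g_j)\le P^\phi(G)+\tfrac1j,\qquad g_j=1\text{ on }\{u(\cdot,s)\le-\tfrac1j\},\qquad g_j=0\text{ on }\{u(\cdot,s)\ge\tfrac1j\}.
\]
Let $\bar w_j$ be the level-set flow that starts from $g_j$ at time $s$. Apply Lemma~\ref{later} with $\lambda=1/j$, first to $(u,\bar w_j)$ with $\lambda'\downarrow0$, and then to $(-u,-\bar w_j)$ with $\lambda'\downarrow-1$. It gives $\bar w_j\le0$ where $u>1/j$, and $\bar w_j\ge1$ where $u<-1/j$. Lemma~\ref{graphs} provides a $1/j$-flow $w_j$ from $g_j$ that is within $1/j$ of $\bar w_j$ on $B_j\times[s,s+j]$. Since $0\le w_j\le1$, we have $w_j\to\chi_{\{u<0\}}$ pointwise on $\{u\ne0,\ t\ge s\}$. By \eqref{sandwich}, $w_j(\cdot,t)\to\chi_{\Eh(t)}$ in $L^1_\loc$ for every good $t>s$.

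First take $s=0$ and $G=E_0$. For $j\ge2$, \eqref{fa} gives $a_j\le C(f_j+1/j)$. By \eqref{pde} and \eqref{en}, for good $t$ and any $R$,
\[
|(\Eh(t)\triangle E_0)\cap B_R|\le\limsup_j\Big(\int_0^t\!\!\int_{B_R}a_j\Big)^{1/2}\Big(\int_0^t\!\!\int a_jH_j^2\Big)^{1/2}\le\sqrt{Ct}\,P^\phi(E_0).
\]
By continuity this holds for all $t\ge0$. So $\Eh(0)=E_0$, and every $\Eh(s)$ has finite measure. We may therefore take $G=\Eh(s)$, which proves (a).

For good $t>s$, (M1) and \eqref{en} give $P(t)\le\liminf_j\int f_j(\cdot,t)\,dx\le P(s)$. Since $P$ is lower semicontinuous, $P(t)\le P(s)$ for all $t>s$. Finally, $t\mapsto\sigma_t(\eta)$ is lower semicontinuous for continuous $\eta\ge0$, so right-continuity follows from (M2).
\end{proof}

For $k\in\mathbb N$ fix a grid $0=s_0<s_1<\dots<s_n$ with $s_n>k$, with gaps at most $1/k$, and with $s_1,\dots,s_n$ good. Put $s_{n+1}=\infty$. On each interval $[s_i,s_{i+1})$ use the $j$-th flow given by Lemma~\ref{restart}(a) for $s=s_i$. Denote by $[\,\cdot\,]_i$ the jump at $s_i$, $i\ge1$, that is, the right limit minus the left limit.

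As $j\to\infty$, both one-sided values of $w$ at $s_i$ tend to $\chi_{\Eh(s_i)}$. By (M1) and (M2), the right value of $f$ tends to $\sigma_{s_i}$. By (M1), the left value is asymptotically at least $\sigma_{s_i}$. So $\limsup_j\int\eta[f]_i\,dx\le0$ for every bounded continuous $\eta\ge0$. The masses are bounded, so this is uniform over families of $\eta$ that are compact in the supremum norm. We can thus fix $j\ge k$ so large that the glued objects, denoted $w_k,p_k,Z_k,H_k,f_k,a_k$, satisfy
\begin{gather}
\|w_k-\chi_{\Eh}\|_{L^1(B_k\times(0,k))}+\sum_{i\ge1}\big\|[w_k]_i\big\|_{L^1(B_k)}\le\frac1k,\qquad\int f_k(\cdot,s_i)\,dx\le P(s_i)+\frac1k\quad(i\ge0),\label{g1}\\
\sum_{i\ge1}\int\eta(\cdot,s_i)\,[f_k]_i\,dx\le\frac1k.\label{g2}
\end{gather}
Here \eqref{g2} holds for $\eta\equiv1$ and for all $1$-Lipschitz $\eta:Q\to[0,1]$ that vanish for $|x|\ge k$.

\begin{proposition}[Convergence of the energies]\label{conv}
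We have $\iint a_kH_k^2\le P(0)+2/k$ and, as measures on $Q$,
\[
p_k\wto\nu\mu,\qquad f_k\wto\sigma,\qquad\phi(p_k)\wto\sigma .
\]
\end{proposition}

\begin{proof}
For the first claim, integrate \eqref{en} over each interval, sum, and use \eqref{g1} and \eqref{g2} with $\eta\equiv1$. By \eqref{g1}, $p_k=-\nabla w_k$ tends to $-D_x\chi_{\Eh}=\nu\mu$ as distributions. Since $P$ is nonincreasing, $\int f_k(\cdot,t)\,dx\le P((t-1/k)^+)+1/k$ for $t\le k$. Hence for $T\le k$
\[
\int_0^T\!\!\int f_k\,dx\,dt\le\int_0^TP(t)\,dt+\frac{P(0)+T}k=\sigma\big(\R^N\times(0,T)\big)+\frac{P(0)+T}k .
\]
Now (M1) and (M2) give $f_k\wto\sigma$. By \eqref{fa} also $\phi(p_k)\wto\sigma$, and in particular $p_k$ is bounded in $L^1_\loc$.
\end{proof}

\subsection{Transport and BV identities}

\begin{proof}[Proof of Theorem~\ref{B}]
The equality $\Eh(0)=E_0$ was proved in Lemma~\ref{restart}. We pass to subsequences without relabeling.

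\step{Step 1. The limit fields.}
By \eqref{fa}, Proposition~\ref{conv} and (M1), we have $a_k\wto h\sigma$ with $h$ as in \eqref{B2}. Apply (M3) to the measures $a_k$ and the fields $-H_k$ and $-H_kZ_k$. Since $h$ is bounded above and away from zero, we obtain $v\in L^2(\mu)$ and $\bb\in L^2(\sigma;\R^N)$ with
\begin{equation}\label{limits}
a_k\wto h\sigma,\qquad-a_kH_k\wto v\mu,\qquad-a_kH_kZ_k\wto\bb\sigma .
\end{equation}
By \eqref{pde} and \eqref{g1}, $\partial_t\chi_{\Eh}=v\mu$. This gives the first identity in \eqref{B1}.

Let $0\le\eta\in C^1_c(Q)$. Multiply \eqref{en} by $\eta$, integrate, and sum over the intervals:
\[
\iint\big(f_k\,\partial_t\eta-a_kH_kZ_k\cdot\nabla\eta\big)=\iint\eta\,a_kH_k^2-\sum_{i\ge1}\int\eta(\cdot,s_i)[f_k]_i\,dx .
\]
For large $k$, \eqref{g2} applies to a fixed positive multiple of $\eta$. Using $\phi^o(Z_k)\le1$ and (M3), we get
\[
\int(\partial_t\eta+\bb\cdot\nabla\eta)\,d\sigma\ge\liminf_k\iint\eta\,\phi^o(H_kZ_k)^2a_k\ge\int\eta\,\frac{\phi^o(\bb)^2}h\,d\sigma .
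\]
So the distribution $\Lambda=-\partial_t\sigma-\Div(\bb\sigma)$ is a nonnegative Radon measure, and it dominates $h^{-1}\phi^o(\bb)^2\sigma$.

\step{Step 2. The integrated identities.}
The functions $t\mapsto\int_{\Eh(t)}\eta\,dx$ and $t\mapsto\int\eta\,d\sigma_t$ are right-continuous on $[0,\infty)$, and Step 1 gives their distributional derivatives on $(0,\infty)$. This proves \eqref{B3} and \eqref{B4} for $t_1>0$. In \eqref{B4}, take $\eta$ independent of $t$ on $[t_1,t_2]$ and let $\eta\uparrow1$ with $\|\nabla\eta\|_\infty\to0$. We find
\begin{equation}\label{total}
\Lambda\big(\R^N\times(t_1,t_2]\big)=P(t_1)-P(t_2).
\end{equation}
Hence $\Lambda(Q)\le P^\phi(E_0)$, and we may let $t_1\downarrow0$ in all three identities.

\step{Step 3. The relation $\bb\cdot\nu=v$.}
The set $\Eh$ has locally finite perimeter in $Q$, with perimeter measure $\sqrt{1+v^2}\,\mu$ and normal parallel to $(\nu,-v)$. By De Giorgi's structure theorem \cite[Theorem 15.9]{Maggi}, $\mu$ is concentrated on countably many compact subsets of $C^1$ hypersurfaces, and $(\nu,-v)$ is a.e.\ normal to the hypersurface there. Locally such a hypersurface is $\{\ell=0\}$, with $\ell\in C^1$ and $\nabla_{x,t}\ell\ne0$. Test the equation for $\sigma$ with $r\eta\arctan(\ell/r)$, where $\eta\in C_c^1$ is supported in the domain of $\ell$. This gives
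\[
\int\eta\,\frac{\partial_t\ell+\bb\cdot\nabla\ell}{1+\ell^2/r^2}\,d\sigma=O(r).
\]
Letting $r\to0$ shows that $(\bb,1)\cdot\nabla_{x,t}\ell=0$ at $\sigma$-a.e.\ point of $\{\ell=0\}$. Hence $\bb\cdot\nu=v$.
\end{proof}

\subsection{Identification of the curvature}

\begin{proof}[Proof of Theorem~\ref{C}]
\emph{Step 1. Convergence of the normals.}
Let $\lambda_k$ be the image of the measure $\phi(p_k)\,dx\,dt$ under the map $(x,t)\mapsto(x,t,p_k/\phi(p_k))$. By Proposition~\ref{conv}, a subsequence converges to $\sigma\otimes\pi_{x,t}$, where each $\pi_{x,t}$ is a probability measure on $\{\phi=1\}$. Since $p_k\wto\nu\mu$, the barycenter of $\pi_{x,t}$ is $\nu/\phi(\nu)$ for $\sigma$-a.e.\ $(x,t)$. By strict convexity this is an extreme point of $\{\phi\le1\}$, so $\pi_{x,t}$ is the Dirac mass at that point.

Since $\phi(p_k)\le Ca_k$, the integrals $\int H_k^2\,d\lambda_k$ are bounded. By (M3) there is therefore $H\in L^2(\sigma)$ such that, along a subsequence,
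\begin{equation}\label{resh}
\Theta(p_k)\wto\Theta(\nu)\mu,\qquad H_k\,\Theta(p_k)\wto H\,\Theta(\nu)\mu
\end{equation}
for every continuous, positively one-homogeneous function $\Theta$ on $\R^N$.

\step{Step 2. Passage to the limit.}
By \eqref{fa} and \eqref{fC1}, $f_k\Id-p_k\otimes Z_k-B_\phi(p_k)\to0$ in $L^1_\loc$. So \eqref{stress} and \eqref{resh} give
\[
\int B_\phi(\nu):D_xX\,d\mu=\int H\,\nu\cdot X\,d\mu\qquad\text{for all }X\in C^1_c(Q;\R^N).
\]
Take for $X$ the product of a function of $t$ and a field from a countable dense subset of $C^1_c(\R^N;\R^N)$. This yields \eqref{defH} for a.e.\ $t$, with $\HH=-H\nu\in L^2(\mu)$.

Next put $r_k=|a_k-\m(p_k)|+|a_kZ_k-\m(p_k)\nabla\phi(p_k)|$, where $\m\nabla\phi$ is extended by $0$ at the origin. By \eqref{fa} and \eqref{fC1}, $r_k\le Ca_k$ and $r_k\to0$ in $L^1_\loc$. So on every compact set $K$,
\[
\iint_K|H_k|\,r_k\le\Big(C\iint a_kH_k^2\Big)^{1/2}\Big(\iint_Kr_k\Big)^{1/2}\longrightarrow0 .
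\]
Now compare \eqref{limits} with \eqref{resh} for $\Theta=\m$ and $\Theta=\m\nabla\phi$:
\[
h\,\phi(\nu)=\m(\nu),\qquad v=-\m(\nu)H,\qquad\phi(\nu)\,\bb=-\m(\nu)H\,\nabla\phi(\nu).
\]
These are the identities in \eqref{C1}. Since $\phi^o(\nabla\phi(\nu))=1$, the middle inequality of \eqref{B2} becomes $\m(\nu)|\HH|^2\mu\le\Lambda$. Inserting \eqref{C1} into \eqref{B4} gives \eqref{C2}, and inserting it into \eqref{total} gives the last assertion.
\end{proof}

\appendix
\section{Compatible norms}\label{app}

Theorem~\ref{A} holds for every compatible family with the right horizontal limit. Here we show that such families exist. Step 1 follows \cite[Appendix B]{ADMS}. In Step 2 we choose a mobility that is smooth from the outset, so no later regularization is needed.

\begin{proposition}
For any norms $\phi,\m$ on $\R^N$ there are compatible pairs $(\Phi,\M)$ whose restrictions to $\R^N$ are arbitrarily close to $(\phi,\m)$.
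\end{proposition}

\begin{proof}
\emph{Step 1. From $\M$ to $\Phi$.}
Let $\M$ be elliptic and even in $z$. Put $c=1/\M(e)$ and
\[
\Phi(\xi,z)=c|z|+\int_{|z|}^\infty\Big(c-\frac t{\M(\xi,t)}\Big)dt .
\]
The function $g=1/\M(\cdot,1)$ is smooth and even. So $\Phi(\xi,1)=c+\int_0^1(g(0)-g(s\xi))s^{-2}ds$ is finite and smooth in $\xi$, by Taylor's formula. Relation \eqref{compat} is immediate, and integrating it in $z$ shows that $\Phi$ is smooth away from $0$.

For $0<q<c$, the convex cone $\{(\xi,t):t\ge q\M(\xi,t)\}$ is the epigraph of a norm $\tau_q$ on $\R^N$. For $t>0$, the set of $q\in(0,c)$ with $t<\tau_q(\xi)$ has length $c-t/\M(\xi,t)$. By Fubini's theorem,
\[
\Phi(\xi,z)=\int_0^c\max\{|z|,\tau_q(\xi)\}\,dq,
\]
so $\Phi$ is a norm. The pair is regular because $\Phi$ is smooth and $\M$ is elliptic.

\step{Step 2. Choice of $\M$.}
Take elliptic norms $A_1,A_2$ on $\R^{N+1}$, even in $z$, with $A_i(e)=1$ and with restrictions close to $\m$ and $\phi$ respectively. For $\gamma,\delta\in(0,1)$ set
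\[
\M(\xi,z)=A_1(\xi,z/\gamma)+\alpha A_2(\xi,\delta z),\qquad\alpha=\frac1{\gamma^2\log(1/\delta)} .
\]
Fix $\gamma$ and let $\delta\to0$. Then $\alpha\to0$, $c\to\gamma$ with $c\le\gamma$, and $\M(\cdot,0)\to A_1(\cdot,0)$. For $|\xi|=1$ we have $\Phi(\xi,0)=I_1+I_2$, where
\[
I_1=c\int_0^\infty\frac{A_1(\xi,t/\gamma)-t/\gamma}{\M(\xi,t)}\,dt,\qquad I_2=c\,\alpha\int_0^\infty\frac{A_2(\xi,\delta t)-\delta t}{\M(\xi,t)}\,dt .
\]
By smoothness and evenness, $0\le A_i(\xi,t)-t\le C\min\{1,1/t\}$ for $t>0$. Since $\M(\xi,t)\ge A_1(\xi,t/\gamma)$, it follows that $0\le I_1\le C\gamma^2$, with $C$ depending only on $A_1$. It also follows that the ranges $t<1$ and $t>1/\delta$ contribute $O(\alpha)$ to $I_2$. On the remaining range substitute $t=\delta^{-r}$. Its contribution is
\[
\frac c{\gamma^2}\int_0^1\frac{A_2(\xi,\delta^{1-r})-\delta^{1-r}}{\M(\delta^r\xi,1)}\,dr,
\]
which tends to $A_2(\xi,0)$, uniformly for $|\xi|=1$, by bounded convergence. It suffices to choose first $\gamma$ and then $\delta$ small.
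\end{proof}

\end{document}
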